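\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
The {\em $t$-blocker} of a hypergraph $F$ consists of the edges that share at least $t$ vertices with every edge of $F$. We ask how large it can be, given $|F|$. In $\binom{[n]}{r}$ and in $[n]^r$, and for all values of the parameters, the trade-off is governed by balls: plotted against $|F|$, the ratio of $|F|$ to the number of edges outside its blocker has the same concave envelope over all hypergraphs as over balls. This gives an explicit bound for every size, attained at every corner of the envelope. We deduce two isoperimetric theorems for $r$-sets. In $\binom{[2r]}{r}$ Hamming balls have the smallest neighborhoods, as in Harper's theorem for the cube. In every $\binom{[n]}{r}$ the Gaussian isoperimetric inequality holds, with an asymptotically optimal constant.
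\end{abstract}

\title[Cross $t$-intersecting pairs and isoperimetry]{Cross $t$-intersecting pairs of hypergraphs and the isoperimetric problem for $r$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{$t$-blockers in $\binom{[n]}{r}$}

\subsection{Blockers and neighborhoods}
Fix numbers $1\le t\le r,r'$ and $n>r+r'-t$. The {\em $t$-blocker} $B(F)$ of a hypergraph $F\subseteq\binom{[n]}{r}$ is the set of $r'$-subsets of $[n]$ having at least $t$ vertices in common with each edge of $F$. Let $b(M)$ be the largest value of $|B(F)|$ subject to $|F|=M$. Thus $b$ describes all possible sizes of a cross $t$-intersecting pair.

It is convenient to pass to complements. Put
$$u=t-1,\qquad v=n-r-r'+t-1,$$
so that $0\le u<r$ and $0\le v<n-r$. An $r$-set $e$ and an $(n-r')$-set $f$ are {\em close} if $|e\setminus f|\le u$, or equivalently $|f\setminus e|\le v$. The {\em neighborhood} $N(F)$ consists of the $(n-r')$-sets close to some edge of $F$, and
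$$|B(F)|=\binom{n}{r'}-|N(F)|.$$
We exclude the case $u=v=0$, in which $N(F)=F$. We write $\mu$ for the density of a uniform hypergraph in the complete hypergraph of the same uniformity, and for nonempty $F$ we let
$$\rho(F)=\frac{\mu(F)}{\mu(N(F))}.$$
Closeness defines a biregular bipartite graph, so $\rho(F)\le1$.

\subsection{Background - intersection theorems and isoperimetry}
If $u=0$ or $v=0$ then $N(F)$ is a shadow, and $b$ is given by the Kruskal-Katona theorem \cite{kruskal,katona}. For $t=1$ Aharoni and Howard \cite{ah} wrote the function down explicitly, both in $\binom{[n]}{r}$ and in $[n]^r$. When $u,v\ge1$ the problem has been approached from two directions.

One direction concerns a single point of the trade-off, the maximum of $|F||B(F)|$. For $t=1$ see \cite{pyber,mt}. For general $t$ and $r=r'$, stars are optimal when $n\ge(t+1)(r-t+1)$ \cite{flst,zw,tt}. For product measures and for $[n]^r$ see \cite{lst,pt,wf}. The model for these results is the complete intersection theorem of Ahlswede and Khachatrian \cite{ak}.

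The other direction is the case $r'=n-r$. Here $N(F)$ is the set of points within distance $t-1$ of $F$ in the {\em Johnson graph}, where two $r$-sets are adjacent if they share $r-1$ vertices. In the cube the corresponding problem was solved by Harper \cite{harper}. For $r$-sets it was posed by Bollob\'as and Leader \cite{bl}; see also \cite{dsv}. Christofides, Ellis and Keevash \cite{cek} proved that for $t=2$
\begin{equation}\label{cek}
\mu(N(F))-\mu(F)\ge c\sqrt{\frac{n}{r(n-r)}}\;\mu(F)(1-\mu(F))
\end{equation}
with an absolute constant $c>0$. This has the right order when $\mu(F)$ is bounded away from $0$ and $1$.

Our main result, Theorem \ref{main}, addresses the whole trade-off, with no restriction on $n,r,r',t$. It says that every concave function of $\mu(F)$ that bounds $\rho$ on the balls $\{e\mid |e\cap[s]|\ge a\}$ bounds it on all hypergraphs. The second section applies this to the Johnson graph. Theorem \ref{gauss} replaces \eqref{cek} by
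$$\Phi^{-1}(\mu(N(F)))\ge\Phi^{-1}(\mu(F))+2\sqrt{\frac1{r+1}+\frac1{n-r+1}},$$
where $\Phi$ is the standard normal distribution function, and the constant $2$ is best possible. Theorem \ref{harper} is exact: for $n=2r$, Hamming balls have the smallest neighborhoods of every radius. The third section treats $[n]^r$.

Several ingredients are borrowed. The exchange in Lemma \ref{cells} is a two-hypergraph form of the pushing-pulling operation of Ahlswede and Khachatrian \cite{akpp}, and its mirror image corresponds to their generating set method \cite{ak}. The fact that optimality of a pair forces a large bias on each relevant coordinate appears in Pach and Tardos \cite[Lemma 9]{pt}. Bounds on $\rho$ that are linear in $\mu$ have the shape of Tanner's eigenvalue bound \cite{tanner}. Comparing an extremal set with its own subsets is in the spirit of Petridis \cite{petridis}.

\subsection{Balls and their envelope}
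A {\em ball} is a nonempty hypergraph of the form
$$K(s,a)=\Big\{e\in\binom{[n]}{r}\ \Big|\ |e\cap[s]|\ge a\Big\}.$$
The complete hypergraph is a ball, and so is $\{[r]\}$. The neighborhood of the ball $K(s,a)$ consists of the $(n-r')$-sets $f$ with $|f\cap[s]|\ge a-u$. So $\mu$ and $\rho$ are given on balls by explicit binomial sums.

\begin{definition}
The {\em envelope} $\psi$ is the least concave function on $[\binom nr^{-1},1]$ such that $\psi(\mu(K))\ge\rho(K)$ for every ball $K$.
\end{definition}

The envelope is piecewise linear, and each of its corners comes from a ball.

\begin{example}\label{ex}
Let $n=6$, $r=r'=3$ and $t=2$. The pairs $(|K|,|N(K)|)$ are
$$(1,10),\ (4,16),\ (10,19),\ (10,20),\ (16,20),\ (19,20),\ (20,20).$$
The corners of $\psi$ come from the balls of sizes $1$, $4$ and $20$. Theorem \ref{main} will give $b(1)=10$, $b(2)\le6$, $b(3)\le5$ and $b(4)=4$. In fact $b(2)=6$ and $b(3)=4$.
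\end{example}

\subsection{Shifting}
A hypergraph is {\em shifted} if it is closed under replacing a vertex of an edge by a smaller vertex not in that edge. The usual shifting operations preserve the sizes of two hypergraphs and the property of being cross $t$-intersecting (see \cite[Lemma 2.3]{flst}). Hence any $F$ can be replaced by a shifted hypergraph of the same size whose neighborhood is no larger.

We abbreviate $(e\setminus\{y\})\cup\{x\}$ to $e-y+x$. If $F$ is shifted then so is $N(F)$. Indeed, let $f$ be close to $e\in F$, and let $x<y$, $x\notin f$, $y\in f$. Then $f-y+x$ is close to $e$, unless $y\in e$ and $x\notin e$, in which case it is close to $e-y+x\in F$.

The {\em reflection} $e\mapsto\{n+1-i\mid i\notin e\}$ exchanges $r$ with $n-r$ and $u$ with $v$. It preserves closeness, shiftedness and the class of balls.

A number $s$ is a {\em break} of $F$ if $F$ is not invariant under the transposition $(s,s+1)$. A nonempty shifted hypergraph with at most one break is a ball.

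Let $F$ be shifted, with first break $s$, and write $N=N(F)$. Both $F$ and $N$ are invariant under the permutations of $[s]$. A {\em cell} of {\em height} $c$ consists of all sets having $c$ vertices in $[s+1]$ and a prescribed part outside $[s+1]$. A cell is {\em split} by $F$ if some, but not all, of its members belong to $F$. In that case $1\le c\le s$, and the members belonging to $F$ are exactly those avoiding $s+1$. The same holds for $N$.

\begin{lemma}\label{cells}
Let $S_c$ be the union of the cells of height $c$ split by $F$, and let $T_c$ be the union of the cells of height $c-u$ split by $N$. Then
$$N(F\cup S_c)\subseteq N\cup T_c\qquad\text{and}\qquad N(F\setminus S_c)\subseteq N\setminus T_c.$$
\end{lemma}

\begin{proof}
Let $e\in S_c\setminus F$, so that $s+1\in e$, and let $f\notin N$ be close to $e$. The set $[s]\setminus e$ is nonempty. For each $i$ in it, $e_i=e-(s+1)+i$ belongs to $F$, and so is not close to $f$. This forces $s+1\in f$, $i\notin f$ and $|e\setminus f|=u$. In particular $f\cap[s+1]\subseteq e$.

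If some $j>s+1$ were in $e\setminus f$, then $f-(s+1)+j$ would be close to $e_i$, and shiftedness would put $f$ in $N$. So $e\setminus f\subseteq[s]$, and the cell of $f$ has height $c-u$. It is split, since its member $f-(s+1)+i$ is close to $e_i$. Hence $f\in T_c$.

For the second inclusion let $f\in N\cap T_c$, so that $s+1\notin f$, and let $e\in F$ be close to $f$. The set $f\cap[s]$ is nonempty. For each $i$ in it, $f_i=f-i+(s+1)$ is outside $N$, and so is not close to $e$. This forces $i\in e$, $s+1\notin e$ and $|e\setminus f|=u$.

If some $j>s+1$ were in $e\setminus f$, then $e-j+(s+1)\in F$ would be close to $f_i$. So the cell of $e$ has height $c$. It is split, since its member $e-i+(s+1)$ is close to $f_i$. Hence $e\in S_c$.
\end{proof}

\subsection{Tight hypergraphs}
\begin{definition}
A nonempty hypergraph $F$ is {\em tight} if there are $\Lambda,\kappa>0$ such that $\rho(G)\le\Lambda+\kappa\mu(G)$ for all nonempty $G$, with equality for $G=F$.
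\end{definition}

In this subsection $F$ is tight, $N=N(F)$, and
$$\gamma=\frac{\Lambda}{\Lambda+\kappa\mu(F)}\in(0,1).$$
Say that $G$ has {\em type} $(x,y)$ if $\mu(G)=x\mu(F)$ and $\mu(N(G))\le y\mu(N)$. Dividing the inequality in the definition by $\rho(F)$, we see that every type satisfies
\begin{equation}\label{type}
x\le y\,(\gamma+(1-\gamma)x).
\end{equation}
Two consequences will be used repeatedly:
\begin{enumerate}
\item[(A)] If $x\le1$ then $y\ge x$, with strict inequality if $0<x<1$.
\item[(B)] If $x>1$ then $y>1$.
\end{enumerate}

\begin{lemma}\label{three}
Let $0<x,y\le1$, $\alpha>0$ and $\alpha'>-1$. If there are hypergraphs of types $(1-x,1-y)$ and $(1+\alpha x,1+\alpha'y)$, then
\begin{equation}\label{threeeq}
\frac{\alpha}{1+\alpha}(1-x)\le\frac{\alpha'}{1+\alpha'}(1-y).
\end{equation}
\end{lemma}

\begin{proof}
For the two types, \eqref{type} reads
$$y(1-x)\le\gamma x(1-y),\qquad\gamma\alpha x(1+\alpha'y)\le\alpha'y(1+\alpha x).$$
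Eliminating $\gamma$ and dividing by $xy$ gives
\begin{equation}\label{threeeq2}
\alpha(1-x)(1+\alpha'y)\le\alpha'(1-y)(1+\alpha x).
\end{equation}
Adding $\alpha\alpha'(1-x)(1-y)$ to both sides shows that \eqref{threeeq2} is equivalent to \eqref{threeeq}.
\end{proof}

\begin{lemma}\label{mean}
Let $Z$ be a real function on sets such that $Z(e)-Z(f)\le\lambda$ whenever $e$ and $f$ are close. Then the mean of $Z$ on $F$ exceeds its mean on $N$ by at most $\lambda$. Equality is possible only if $Z(e)-Z(f)=\lambda$ for all $e\in F$ and $f\in N$.
\end{lemma}

\begin{proof}
Let $e\in F$ and $f\in N$ be random edges. The neighborhood of the part of $F$ where $Z>\zeta$ lies in the part of $N$ where $Z+\lambda>\zeta$. So by (A)
$$\Pr(Z(e)>\zeta)\le\Pr(Z(f)+\lambda>\zeta),$$
and the inequality is strict unless the left side is $0$ or $1$. Integrating over $\zeta$ gives the bound. In the case of equality $Z(e)$ is constant, and $Z(f)+\lambda$ has the same distribution.
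\end{proof}

Let $d_H(i)$ be the proportion of the edges of $H$ that contain $i$, and put
$$D(i)=d_F(i)-d_N(i).$$

\begin{lemma}\label{mono}
If $F$ is shifted then $D(i)\ge D(i+1)$ for all $i$. The inequality is strict if $F\cap\sigma F$ is neither empty nor all of $F$, where $\sigma=(i,i+1)$.
\end{lemma}

\begin{proof}
By shiftedness, $F\setminus\sigma F$ is a proportion $x=d_F(i)-d_F(i+1)$ of $F$, and $N\setminus\sigma N$ is a proportion $y=d_N(i)-d_N(i+1)$ of $N$. Since $N(F\cap\sigma F)\subseteq N\cap\sigma N$, the hypergraph $F\cap\sigma F$ has type $(1-x,1-y)$. Now apply (A).
\end{proof}

\begin{lemma}\label{drop}
If $F$ is shifted and $s$ is its first break, then $D(s)-D(s+1)\ge u/s$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{cells}. If $S_c\ne\emptyset$ then $T_c\ne\emptyset$, by (B) and the first inclusion. The converse follows from the second inclusion. For each $c$ with $S_c\neq\emptyset$ let
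$$x_c=\frac{\mu(F\cap S_c)}{\mu(F)},\qquad y_c=\frac{\mu(N\cap T_c)}{\mu(N)}.$$
A proportion $c/(s+1)$ of a cell of height $c$ contains $s+1$. So $F\setminus S_c$ has type $(1-x_c,1-y_c)$, and $F\cup S_c$ has type $(1+\alpha x_c,1+\alpha'y_c)$, where
$$\frac{\alpha}{1+\alpha}=\frac{c}{s+1},\qquad\frac{\alpha'}{1+\alpha'}=\frac{c-u}{s+1}.$$
By Lemma \ref{three} we have $c(1-x_c)\le(c-u)(1-y_c)$, that is, $cx_c-(c-u)y_c\ge u$.

Only split cells contribute to $d_F(s)-d_F(s+1)$. The edges of $F\cap S_c$ avoid $s+1$, and a proportion $c/s$ of them contain $s$. The same applies to $N$, with $c-u$ in place of $c$. Therefore
$$D(s)-D(s+1)=\frac1s\sum_c\big(cx_c-(c-u)y_c\big).$$
The sum is nonempty because $s$ is a break.
\end{proof}

\subsection{The size of $t$-blockers}
\begin{lemma}\label{isball}
Every shifted tight hypergraph is a ball.
\end{lemma}

\begin{proof}
Let $F$ be shifted and tight. Applying the reflection if necessary, assume $u\ge1$. Suppose that the first break $s$ is smaller than the last break $s'=n-m$. Lemma \ref{drop}, applied to $F$ and to its reflection, gives
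$$D(s)-D(s+1)\ge\frac us,\qquad D(s')-D(s'+1)\ge\frac vm.$$
By Lemma \ref{mono} it follows that $D(1)-D(n)\ge\lambda$, where $\lambda=u/s+v/m$.

Now let
$$Z(e)=\frac{|e\cap[s]|}{s}-\frac{|e\setminus[s']|}{m}.$$
Close sets satisfy $Z(e)-Z(f)\le\lambda$. Both $F$ and $N(F)$ are symmetric in the first $s$ vertices and in the last $m$, so the means of $Z$ on them differ by $D(1)-D(n)$. Hence equality holds in Lemma \ref{mean}.

Since $s'$ is a break, some $e\in F$ contains $s'$. Form $f\in N(F)$ from $e$ by deleting $u$ vertices, one of which is $s'$, and adding $v$ new ones. Then $Z(e)-Z(f)\le\lambda-1/s$, a contradiction. So $F$ has at most one break.
\end{proof}

\begin{lemma}\label{lines}
For every real $\kappa$, the maximum of $\rho(F)-\kappa\mu(F)$ over nonempty $F$ is attained by the complete hypergraph, by a single edge, or by a tight ball.
\end{lemma}

\begin{proof}
Call the maximum $\Lambda$. If $\kappa\le0$, the complete hypergraph attains it. If $\Lambda\le0$, we are minimizing the product of the nonnegative numbers $\mu(F)$ and $\kappa-1/\mu(N(F))$, and a single edge minimizes both. Otherwise every maximizer is tight. Some maximizer is shifted, and Lemma \ref{isball} applies.
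\end{proof}

\begin{theorem}\label{main}
Every nonempty $F\subseteq\binom{[n]}{r}$ satisfies $\rho(F)\le\psi(\mu(F))$. Equivalently,
$$b(M)\le\binom{n}{r'}\Big(1-\frac{x}{\psi(x)}\Big),\qquad\text{where }x=M\Big/\binom nr.$$
If a ball $K$ satisfies $\rho(K)=\psi(\mu(K))$, in particular if it gives a corner of $\psi$, then $b(|K|)=|B(K)|$.
\end{theorem}

\begin{proof}
Let $\Lambda+\kappa x$ be one of the linear pieces of $\psi$. Every ball satisfies $\rho-\kappa\mu\le\Lambda$, and by Lemma \ref{lines} so does every nonempty hypergraph. Since $\psi$ is the minimum of its linear pieces, the inequality follows. The last statement is immediate.
\end{proof}

\begin{remark}
Exchanging the roles of the two hypergraphs gives a second bound, suited to large $F$. Between consecutive corners we do not determine $b$ exactly, and Example \ref{ex} shows that the bound can be strict there.
\end{remark}

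\section{Neighborhoods in the Johnson graph}

In this section $2\le r\le n-2$, $r'=n-r$ and $t=2$. So $N(F)$ consists of $F$ and its neighbors in the Johnson graph, and $N(K(s,a))=K(s,a-1)$ for every ball. Larger values of $t$ are obtained by iterating $N$. Let $F^*=\binom{[n]}{r}\setminus N(F)$, and note that $N(F^*)$ is disjoint from $F$. When $s$ is given, $\pi_j$ denotes the density of the $r$-sets having exactly $j$ vertices in $[s]$.

\subsection{A Gaussian inequality}
Let $X$ be a standard normal variable, with density $\varphi$ and distribution function $\Phi$. Put
$$\delta=2\sqrt{\frac1{r+1}+\frac1{n-r+1}},\qquad\Gamma(\beta)=\Phi(\Phi^{-1}(\beta)+\delta).$$

\begin{lemma}\label{gaussballs}
Every ball $K$ satisfies $\mu(N(K))\ge\Gamma(\mu(K))$.
\end{lemma}

\begin{proof}
Let $K=K(s,a)$, with $\mu(K)<1$. Whenever $\pi_{j-1}\pi_{j+1}>0$ we have
$$\frac{\pi_j^2}{\pi_{j-1}\pi_{j+1}}=\Big(1+\frac1j\Big)\Big(1+\frac1{r-j}\Big)\Big(1+\frac1{s-j}\Big)\Big(1+\frac1{n-r-s+j}\Big).$$
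The function $\log(1+1/x)$ is convex, and $\log(1+2/x)\ge2/(x+1)$. So this ratio is at least $(1+\frac2r)^2(1+\frac2{n-r})^2\ge e^{\delta^2}$.

Choose $\zeta$ with $\Pr(X\ge\zeta)=\mu(K)$, and for integers $k$ define
$$g_{a+k}=\Pr\big(k\delta\le X-\zeta<(k+1)\delta\big)=e^{-k^2\delta^2/2}\int_\zeta^{\zeta+\delta}e^{-k\delta y}\varphi(y)\,dy.$$
By the Cauchy-Schwarz inequality $g_j^2\le e^{\delta^2}g_{j-1}g_{j+1}$. Hence the sequence $\pi_j/g_j$ is log-concave, and so unimodal.

If $\pi_{a-1}<g_{a-1}$, then $\pi_j<g_j$ either for all $j\ge a$ or for all $j<a$. Both are impossible, since $\pi$ and $g$ are probability distributions giving the same mass to $\{j\ge a\}$. So $\mu(N(K))=\mu(K)+\pi_{a-1}\ge\Pr(X\ge\zeta-\delta)$.
\end{proof}

Let $w=\Phi(-\delta/2)$, so that $\Gamma(w)=1-w$. Define $\psi_0(\beta)=\beta/\Gamma(\beta)$ on $(0,w]$, and extend $\psi_0$ linearly to $[w,1]$ with $\psi_0(1)=1$.

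\begin{lemma}\label{gaussconc}
The function $\psi_0$ is concave, and $\beta/\Gamma(\beta)\le\psi_0(\beta)$ on $(0,1]$.
\end{lemma}

\begin{proof}
Write $\beta=\Pr(X\ge\zeta)$ and $\nu=\Gamma(\beta)=\Pr(X\ge\zeta-\delta)$, and assume $\zeta\ge\delta/2$. The tangent to $\beta/\Gamma(\beta)$ meets the vertical axis at height
$$\Lambda=\frac{\beta^2\varphi(\zeta-\delta)}{\nu^2\varphi(\zeta)}.$$
Concavity on $(0,w]$ means that $\Lambda$ is non-increasing in $\zeta$. With $H(\zeta)=\varphi(\zeta)/\Pr(X\ge\zeta)=\mathbb E(X\mid X\ge\zeta)$, we have
$$\frac{d}{d\zeta}\log\Lambda=\delta-2\big(H(\zeta)-H(\zeta-\delta)\big).$$

The interval $[\zeta-\delta,\zeta]$ has mass $\nu-\beta\ge\delta\varphi(\zeta)$, and the conditional mean of $X$ on it is at most $\zeta-\delta/2$. Beyond $\zeta$ the density is at most $\varphi(\zeta)$, so $H(\zeta)\ge\zeta+\beta/(2\varphi(\zeta))$. Therefore
$$H(\zeta)-H(\zeta-\delta)\ge\frac{\nu-\beta}{\nu}\Big(\frac\delta2+\frac{\delta\beta}{2(\nu-\beta)}\Big)=\frac\delta2,$$
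which proves concavity on $(0,w]$.

The tangent at $w$ is $\Lambda_0+(1-\Lambda_0)\beta$, where $\Lambda_0=w^2/(1-w)^2$. It passes through $(1,1)$, so $\psi_0$ is concave. The point $(\beta,\beta/\nu)$ lies on or below this tangent if and only if
$$\beta(1-\nu)\le\Lambda_0\,\nu(1-\beta).$$
This condition is invariant under $(\beta,\nu)\mapsto(1-\nu,1-\beta)$, a map that exchanges the parts $\beta\le w$ and $\beta\ge w$ of the graph of $\Gamma$. It holds on the first part, and hence on the second.
\end{proof}

\begin{theorem}\label{gauss}
Every nonempty $F\subseteq\binom{[n]}{r}$ satisfies
$$\mu(N(F))\ge\Phi\Big(\Phi^{-1}(\mu(F))+2\sqrt{\frac1{r+1}+\frac1{n-r+1}}\,\Big).$$
\end{theorem}

\begin{proof}
By the two lemmas $\psi\le\psi_0$. Let $\beta=\mu(F)$ and $\nu=\mu(N(F))$. Theorem \ref{main} gives $\nu\ge\beta/\psi_0(\beta)$, which is the assertion if $\beta\le w$.

If $\beta>w$, it gives $\nu\ge w/\psi_0(w)=1-w$. We may assume $\nu<1$, so that $0<\mu(F^*)\le w$. The first case, applied to $F^*$, yields $1-\beta\ge\Gamma(1-\nu)$. This is equivalent to $\nu\ge\Gamma(\beta)$.
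\end{proof}

\begin{corollary}
If $\min(r,n-r)\to\infty$ and $\mu(F)\to\beta\in(0,1)$, then
$$\mu(N(F))-\mu(F)\ge(2-o(1))\sqrt{\frac{n}{r(n-r)}}\;\varphi(\Phi^{-1}(\beta)).$$
For every $\beta$ this is asymptotically attained by balls $K(\lfloor n/2\rfloor,a)$.
\end{corollary}

\begin{proof}
The bound follows from the theorem, since $\delta\to0$. For $s=\lfloor n/2\rfloor$ the hypergeometric distribution $\pi$ has variance $(1+o(1))/\delta^2$. Choose $a$ with $\mu(K(s,a))\to\beta$. The local limit theorem gives $\pi_{a-1}=(1+o(1))\delta\varphi(\Phi^{-1}(\beta))$.
\end{proof}

\subsection{Balls in the middle layer}
From here to the end of the section $n=2r$. The distribution $\pi$ is then symmetric about $s/2$. The reflection maps $K(s,a)$ to $K(2r-s,a+r-s)$, and so preserves the number $2a-s$.

Call the ball $K(s,a)$ {\em small} if $s\ge r$ and $2a-s\ge2$. For a small ball $F=K(s,a)$ put
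$$m=2r-s,\qquad i=r-a+1,\qquad j=s-a,\qquad z=r-j.$$
Then
$$i\ge1,\qquad z+i=m+1,\qquad z-i=2a-s-1\ge1,\qquad j-i=s-r-1.$$
Let $x$ be the proportion of $F$ lying outside $K(s-1,a)$, and let $y$ be the proportion of $N(F)$ lying outside $K(s-1,a-1)$. Let $L_c$ be the set of edges with exactly $c$ vertices in $[s-1]$. The edges counted by $x$ are the members of $L_{a-1}$ that contain $s$, a proportion $i/(m+1)$ of $L_{a-1}$. Likewise, those counted by $y$ are a proportion $(i+1)/(m+1)$ of $L_{a-2}$.

Define $D=d_F-d_{N(F)}$ as before. An edge counted by $x$ avoids $z$ of the last $m$ vertices, and one counted by $y$ avoids $z-1$ of them. Hence
\begin{equation}\label{Dball}
D(s)-D(s+1)=\frac{zx-(z-1)y}{m}.
\end{equation}
This is also the difference between the means of
$$Z(e)=\frac{|e\cap[s]|}s-\frac{|e\setminus[s]|}m$$
on $F$ and on $N(F)$.

\begin{lemma}\label{local}
If a small ball $K(s,a)$ is tight, then $s\le r+1$.
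\end{lemma}

\begin{proof}
Suppose that $s\ge r+2$, namely $j>i$. The ball $K(s-1,a)$ has type $(1-x,1-y)$. The ball $K(s-2,a-1)$ is obtained from it by adding a proportion $j/(s-1)$ of $L_{a-1}$, and this adds to the neighborhood a proportion $(j+1)/(s-1)$ of $L_{a-2}$. So $K(s-2,a-1)$ has type $(1+\alpha x,1+\alpha'y)$, with
$$1+\alpha=\frac{j(m+1)}{i(s-1)},\qquad1+\alpha'=\frac{(j+1)(m+1)}{(i+1)(s-1)}.$$
Since $s-1=m+1+2(j-i)$, we get
$$\frac{\alpha}{1+\alpha}=\frac{(j-i)(z-i)}{j(m+1)}>0,\qquad\frac{\alpha'}{1+\alpha'}=\frac{(j-i)(z-i-2)}{(j+1)(m+1)}.$$
Also $y\le(a-1)/s$, that is, $1-y\ge(j+1)/s$. Lemma \ref{three} now gives
$$\frac{1-x}{1-y}\le\frac{j}{j+1}-\frac{2j}{(j+1)(z-i)}.$$

On the other hand, Lemma \ref{mean} bounds \eqref{Dball} by $1/s+1/m$. Thus
$$z(1-x)-(z-1)(1-y)\ge-\frac ms\ge-\frac{m(1-y)}{j+1}.$$
Substituting $m=z+i-1$, we obtain
$$\frac{1-x}{1-y}\ge\frac{j}{j+1}-\frac{i+j}{(j+1)z}.$$
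The two bounds are incompatible, because $i+j<2j$ and $z>z-i$.
\end{proof}

\begin{lemma}\label{bathtub}
If $K(s,a)$ is small and $s\le r+1$, then $z(1-x)\le(z-1)(1-y)$.
\end{lemma}

\begin{proof}
We have to show that \eqref{Dball} is at least $1/m$. Let $R=\mu(F)/\pi_a\ge1$, and let
$$\omega=\frac{\pi_{a-1}}{\pi_a}=\frac{az}{(j+1)i}\ge\frac zi>1.$$
Since $\pi$ is non-increasing from $a$ onward, the mean of $|e\cap[s]|-(a-1)$ on $F$ is at least
$$\sum_{k\ge0}\max(1-k/R,0)\ge\frac{R+1}2.$$
This quantity vanishes on $N(F)\setminus F$, which is a proportion $\omega/(\omega+R)$ of $N(F)$. The function $Z$ is linear in $|e\cap[s]|$, with slope $2r/(sm)$. Therefore
$$D(s)-D(s+1)\ge\frac{r}{sm}\cdot\frac{\omega(R+1)}{\omega+R}\ge\frac r{sm}\cdot\frac{2\omega}{\omega+1}\ge\frac r{sm}\cdot\frac{2z}{z+i}\ge\frac r{sm}\cdot\frac{m+2}{m+1}.$$
For both $s=r$ and $s=r+1$ the last expression is at least $1/m$.
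\end{proof}

For an integer $\ell$, let $\beta_\ell$ be the density of the hypergraph $K(s,a)$ with $s\in\{r,r+1\}$ and $2a-s=\ell$. By reflection, $K(r-1,a)$ has density $\beta_{2a-r+1}$ as well. The sequence $\beta_\ell$ decreases strictly from $\beta_{-r}=1$ to $\beta_{r+1}=0$, and $\beta_\ell+\beta_{2-\ell}=1$. Put
$$P_\ell=(\beta_\ell,\ \beta_\ell/\beta_{\ell-2}).$$

\begin{lemma}\label{polygon}
The graph of $\psi$ is the polygonal line $P_r,P_{r-1},\ldots,P_2,(1,1)$. The function $\beta/\psi(\beta)$ is strictly increasing.
\end{lemma}

\begin{proof}
We first show that, for every $\kappa$, the maximum of $\rho-\kappa\mu$ is attained at one of the listed points. By Lemma \ref{lines} we may assume that it is attained by a tight ball $F=K(s,a)$ that is not complete. Write $\beta=\mu(F)$ and $\nu=\mu(N(F))$, so that $\beta=\nu(\Lambda+\kappa\beta)$. By (B) we have $\nu<1$, and the complete hypergraph shows that $\Lambda+\kappa\ge1$.

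If $2a-s<2$ then $\beta+\nu\ge1$, and hence
$$1-\nu-(1-\beta)\big(\Lambda+\kappa(1-\nu)\big)=(\Lambda+\kappa-1)(\beta+\nu-1)\ge0.$$
So $F^*$ also attains the maximum. Complementing all edges is an automorphism of the Johnson graph, and it turns $F^*$ into $K(s,s-a+2)$. We may therefore assume $2a-s\ge2$, and by reflection also $s\ge r$. By Lemma \ref{local}, $F$ gives one of the points $P_\ell$.

It remains to prove that the polygonal line is concave. The line through $(\beta,\beta/\nu)$ and $(\beta',\beta'/\nu')$ meets the vertical axis at height
$$\frac{1/\nu-1/\nu'}{1/\beta-1/\beta'}.$$
We must show that these intercepts do not decrease from left to right. They are all positive, which will give the second assertion.

Let $2\le\ell\le r-1$, and let $F=K(s,a)$ be the small ball giving $P_\ell$. The points $P_{\ell+1}$ and $P_{\ell-1}$ are given by $K(s-1,a)$ and $K(s-1,a-1)$. The sizes of these balls and of their neighborhoods, relative to those of $F$, are $(1-x,1-y)$ and $(1+\alpha x,1+\alpha'y)$, where $\alpha=z/i$ and $\alpha'=(z-1)/(i+1)$. The intercepts of $P_{\ell+1}P_\ell$ and of $P_\ell P_{\ell-1}$ are therefore
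$$\Lambda^-=\rho(F)\frac{y(1-x)}{x(1-y)},\qquad\Lambda^+=\rho(F)\frac{\alpha'y(1+\alpha x)}{\alpha x(1+\alpha'y)}.$$
The inequality $\Lambda^-\le\Lambda^+$ is \eqref{threeeq2}. It is equivalent to \eqref{threeeq}, which here is Lemma \ref{bathtub}.

For $\ell=2$ the next vertex is $(1,1)$ rather than $P_1$, and the intercept to be compared with $\Lambda^-$ is $\rho(F)^2$. In this case $i=z-1$, and
$$y\beta_0=\beta_0-\beta_1=\beta_1-\beta_2=\alpha x\beta_2.$$
Hence $\Lambda^-=\rho(F)^2\,\frac{z(1-x)}{(z-1)(1-y)}\le\rho(F)^2$, again by Lemma \ref{bathtub}.
\end{proof}

The hypergraphs $K(r,a)$ are the Hamming balls of $\binom{[2r]}{r}$ centered at $[r]$. So the following is Harper's theorem for the middle layer.

\begin{theorem}\label{harper}
Let $s\in\{r,r+1\}$ and $a\le r$. If $F\subseteq\binom{[2r]}{r}$ and $|F|\ge|K(s,a)|$, then for every $d\ge1$ at least $|K(s,a-d)|$ sets are within distance $d$ of $F$. Equivalently, for $n=2r$, $r'=r$ and every $t\le r$,
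$$b(|K(s,a)|)=|K(s,s+t-a)|.$$
\end{theorem}

\begin{proof}
By iteration it suffices to take $d=1$. So we must show, for $\ell\le r$, that $\mu(F)\ge\beta_\ell$ implies $\mu(N(F))\ge\beta_{\ell-2}$. For $\ell\ge2$ this follows from Theorem \ref{main} and Lemma \ref{polygon}. These also show that in this range $\mu(F)>\beta_\ell$ implies $\mu(N(F))>\beta_{\ell-2}$. The strict implication holds for $\ell>r$ too, since a nonempty hypergraph has a neighborhood of density at least $\beta_{r-2}$.

Now let $\ell<2$, and suppose that $\mu(F)\ge\beta_\ell$ while $\mu(N(F))<\beta_{\ell-2}$. Then $\mu(F^*)>\beta_{4-\ell}$ and $\mu(N(F^*))\le\beta_{2-\ell}$, contradicting the strict implication.
\end{proof}

\section{$t$-blockers in $r$-partite hypergraphs}

Let $n\ge2$ and $1\le t\le r$. View the edges of $[n]^r$ as sequences, and let $B(F)$ consist of the edges that agree with every edge of $F$ in at least $t$ places. For nonempty $F$ put
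$$\mu(F)=\frac{|F|}{n^r},\qquad\rho(F)=\frac{|F|}{n^r-|B(F)|}.$$
The {\em trace} of an edge is the set of places where it equals $1$. For $0\le a\le s\le r$, the ball $K(s,a)$ consists of the edges whose trace has at least $a$ elements in $[s]$. Its blocker is $K(s,s+t-a)$, which is understood to be empty if $a<t$. Define the envelope $\psi$ on $[n^{-r},1]$ from these balls, as in the first section.

\begin{theorem}\label{partite}
Every nonempty $F\subseteq[n]^r$ satisfies $\rho(F)\le\psi(\mu(F))$. In particular, a ball giving a corner of $\psi$ has the largest $t$-blocker among all hypergraphs of its size.
\end{theorem}

\begin{proof}
As in Lemma \ref{lines} and Theorem \ref{main}, it suffices to show that if $\kappa>0$ and the maximum $\Lambda$ of $\rho-\kappa\mu$ is positive, then some ball attains it.

We first pass to traces. Let $p=1/n$, $q=1-p$ and $u=t-1$. For $G\subseteq2^{[r]}$ let
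$$N(G)=\{f\subseteq[r]\mid|e\setminus f|\le u\text{ for some }e\in G\}.$$
Measure $G$ by the product measure $\mu_p$ with bias $p$, and $N(G)$ by $\mu_q$. Let $\hat G$ be the set of edges with trace in $G$. Then $\mu(\hat G)=\mu_p(G)$ and $1-\mu(B(\hat G))\le\mu_q(N(G))$. So all nonempty $G$ satisfy
\begin{equation}\label{weighted}
\frac{\mu_p(G)}{\mu_q(N(G))}\le\Lambda+\kappa\mu_p(G),
\end{equation}
and if equality holds then $\hat G$ is a maximizer.

Equality does hold for some $G$. Take a maximizer $F$, shifted within each side, so that it is closed under changing an entry to $1$. Let $G$ be its set of traces. Given $e\in F$ and $f\in B(F)$, change to $1$ the entries of $e$ where it agrees with $f$. The resulting edge shows that the traces of $e$ and $f$ share at least $t$ elements. Hence $1-\mu(B(F))\ge\mu_q(N(G))$, while $\mu(F)\le\mu_p(G)$. Since $\beta/(\Lambda+\kappa\beta)$ increases with $\beta$, equality holds in \eqref{weighted}.

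We may take this $G$ to be shifted. It is tight for the measures $\mu_p$ and $\mu_q$, and by (B) it is closed upward. Lemma \ref{cells} and Lemmas \ref{three}--\ref{drop} hold for $G$ and $N=N(G)$, with proportions and means taken in these measures. Indeed, their proofs use only that the measures are invariant under permutations.

If $G=2^{[r]}$ we are done. Otherwise let $k$ be the last coordinate on which $G$ depends. Put
$$G^-=\{e\mid e\setminus\{k\}\in G\},\qquad G^+=\{e\mid e\cup\{k\}\in G\},$$
and define $N^-$ and $N^+$ from $N$ in the same way. Then $N(G^\pm)\subseteq N^\pm$. Write $\mu_p(G^-)=(1-x)\mu_p(G)$ and $\mu_q(N^-)=(1-y)\mu_q(N)$. Then $G^-$ has type $(1-x,1-y)$, and $G^+$ has type $(1+\frac qpx,1+\frac pqy)$. Here $x>0$, and so $y>0$ by (B). By Lemma \ref{three},
$$1-d_G(k)=q(1-x)\le p(1-y)=1-d_N(k).$$
That is, $D(k)\ge0$.

Suppose that $G$ has a break smaller than $k$, and let $s$ be the first one. Lemmas \ref{mono} and \ref{drop} give
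$$D(s)\ge\frac us+D(s+1)\ge\frac us+D(k)\ge\frac us.$$
Lemma \ref{mean}, with $Z(e)=|e\cap[s]|/s$, gives $D(s)\le u/s$. So equality holds throughout. The set $[r]$ belongs to both $G$ and $N$, so the equality case of Lemma \ref{mean} forces $u=0$, and hence $D(s)=D(s+1)$. But $s$ is a break, and $[r]\in G$ is fixed by the transposition $(s,s+1)$. Lemma \ref{mono} then gives $D(s)>D(s+1)$, a contradiction.

Thus $G$ is closed upward, depends only on $[k]$, and is symmetric there. This means that $\hat G$ is a ball.
\end{proof}

\end{document}
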